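# INDUCTIVE INFERENCE WITHOUT DIVERSITY: how much prudence is enough?

Claude

*Autonomous unpublished manuscript*

A predictor ranks eventualities given each database of past cases. Gilboa and Schmeidler represent such rankings by a matrix on eventualities × cases, provided the rankings are very diverse. O'Callaghan needs less diversity but adds prudence, a test on sets of at most four eventualities. We remove diversity altogether and determine, up to a constant factor, how large the tested sets must be.

When no eventuality dominates another, O'Callaghan's test works unchanged. In general, let the longest dominance chain among finitely many eventualities have $h$ members. Testing sets of $10h$ eventualities suffices, however many eventualities and case types there are. Sets of $3h-3$ do not suffice. If no three mutually undominated eventualities are collinear, the required size is $2h+O(1)$.

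> Prudence is a presumption of the future, contracted from the experience of time past.
> *Hobbes: Leviathan*

## 1. Introduction

A predictor with little experience has seen few of her opinions overturned. For some pairs of eventualities, nothing in her memory favours the first over the second.

**Example 1.** A new search engine may hold no record of a user who preferred the old edition of a manual to the new one. No resampling of its data then ranks the old edition higher: it is *dominated*. A second kind of degeneracy arises when one eventuality is a mixture of two others and is scored accordingly. Its row of scores is then collinear with theirs.

Gilboa and Schmeidler (2003a, henceforth [GS]) derive additive scores from a diversity axiom that excludes both situations. O'Callaghan (2019, henceforth [OC]) replaces it with conditional-2-diversity and 4-prudence. His main theorem characterises the matrices with no dominated row and no three collinear rows, so it too excludes both situations. We remove both restrictions.

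The closest other work concerns belief-dependent preferences, as in Gilboa and Schmeidler (2003b). Perea (2025) characterises expected utility there by axioms on three and four choices, provided no choice is weakly dominated. For finite models, the passage from quadruples to the whole set in our theorem 1 is essentially his. Working papers of Perea and of Jagau, which we cite from memory, also address dominated choices. Perea's condition is that the whole preference family extends to signed beliefs. Our enrichments are a version of that idea. Our main contribution is to show how far such a global condition can be made local.

**Outline of the results.** Theorem 1 keeps the prudence axiom of [OC] and admits collinear rows. It also identifies exactly when the matrix is unique. Theorem 2, the main result, assumes no diversity. It bounds the size of the sets on which prudence must be tested in terms of the length of dominance chains alone. Theorem 3 gives lower bounds of the same order.

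Section 2 sets out the model, section 3 states the axioms and theorems, and section 4 discusses them. The proofs are in appendices A to D. They do not rely on the main theorem of [OC].

## 2. Model

Let $X$ be a nonempty set of *eventualities* and $T$ a nonempty set of *case types*. Either may be infinite. Following [GS] and appendix A of [OC], we describe a database by the amount of each type that it contains. Thus a *database* is a vector $J\in\mathbb Q_+^T$ with finite support, and $\delta_t$ is a single case of type $t$. For $u\in\mathbb R^T$, write $\langle u,J\rangle=\sum_t u(t)J(t)$.

A *model* assigns a binary relation $\preceq_J$ on $X$ to each database $J$. Its asymmetric part is $\prec_J$. A ranking is *total* if it is complete, transitive and antisymmetric. We adopt two conventions. The empty database ties all eventualities. No two distinct eventualities are tied at every database, since under the basic axioms they could be merged.

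A *representation* is a matrix $v$, with rows $v(x)\in\mathbb R^T$, such that for all $x,y$ and $J$,
$$
x\preceq_J y\quad\Longleftrightarrow\quad \langle v(x),J\rangle\le\langle v(y),J\rangle .
$$
Giving each case the column of its type yields a matrix on eventualities × cases, as in [OC]. A set $Y\subseteq X$ is *representable* if the restriction of the model to $Y$ has a representation. A *similarity* is a map $v\mapsto\lambda v+\beta$, where $\lambda>0$ and $\beta$ has identical rows.

**Novel cases.** An *enrichment on $Y$* is a model on $Y$, with types $T\cup F$, that agrees with the given model at every old database. The set $F$ of new types may be empty. When $F=\{\mathfrak f\}$, this is a proper $Y$-extension in the sense of [OC], and we call it a *$Y$-extension*. The following terms are also his.

- A $Y$-extension is *novel* if, for each $t\in T$, there is an old database $J$ such that the rankings at $J+\delta_t$ and $J+\delta_{\mathfrak f}$ differ.
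- A *nondogmatic perturbation* of it is a $Y$-extension that has the same ranking at $\delta_{\mathfrak f}$ and features at least as many total rankings.

## 3. Axioms and main theorem

**The basic axioms** are those of [GS].

**A0** (Transitivity). Each $\preceq_J$ is transitive.

**A1** (Completeness). Each $\preceq_J$ is complete.

**A2** (Combination). If $x\preceq_I y$ and $x\preceq_J y$, then $x\preceq_{\lambda I+\mu J}y$ for all positive rationals $\lambda,\mu$. The conclusion is strict if either premise is.

**A3** (Archimedean axiom). If $x\prec_J y$, then for each $I$ there is a positive integer $k$ with $x\prec_{I+kJ}y$.

**Dominance and diversity.** Two eventualities *cross* if each is strictly above the other at some database. We say that $y$ *dominates* $x$, written $x<y$, if $x\ne y$ and $x\preceq_J y$ for all $J$. Under the basic axioms, $<$ is a partial order whose incomparable pairs are the crossing pairs. An *antichain* is a set whose members cross pairwise. The *height* $h$ is the largest number of members of a chain. The axiom of *2-diversity* says that all pairs cross, that is, $h=1$.

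**Lemma 1** (pairwise representation). *A1–A3 hold if, and only if, there are vectors $u^{xy}=-u^{yx}\in\mathbb R^T$ such that $x\preceq_J y\Leftrightarrow\langle u^{xy},J\rangle\ge0$. For a crossing pair, $u^{xy}$ has entries of both signs and is unique up to a positive factor. For any other pair, a vector can serve as $u^{xy}$ exactly when its signs match the rankings at the databases $\delta_t$.*

*Proof.* For a crossing pair and finite $T$, this is lemma 1 of [GS]; see also step 1 of appendix B of [OC]. For infinite $T$, A2 supplies types $s,t$ that rank the pair in opposite strict ways. Apply the finite case to each finite set of types containing $s$ and $t$, and normalise the entry at $s$. By uniqueness, the resulting vectors agree.

If $x<y$, then A2 shows that $x\prec_J y$ exactly when $J$ gives positive weight to a type $t$ with $x\prec_{\delta_t}y$. Finally, any such vectors clearly yield A1–A3. ∎

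A matrix is *correct* on $\{x,y\}$ if $v(y)-v(x)$ can serve as $u^{xy}$. A representation is a matrix that is correct on every pair.

A three-element antichain is a *flat triple* if its three vectors are parallel, meaning that they span one line. In ordinal terms, only two total rankings of it occur. Otherwise it is a *triangle*. Conditional-2-diversity implies that every triple is a triangle.

The next axiom is the usual condition for a complete and transitive ranking to have a real-valued representation. It is necessary and sufficient for this (Debreu, 1954), and it is automatic for countable $X$.

**Separability.** For each $J$ there is a countable set $Z\subseteq X$ such that $x\prec_J y$ implies $x\preceq_J z\preceq_J y$ for some $z\in Z$.

**The prudence axiom** of [OC] runs as follows. A $Y$-extension is *testworthy* if it satisfies A1–A3 and its ranking at $\delta_{\mathfrak f}$ is the inverse of a total ranking of $Y$ at some old database. We say that $Y$ *passes the test* if each novel, testworthy $Y$-extension has a nondogmatic perturbation satisfying A0–A3.

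**4-Prudence.** Every set of three or four eventualities passes the test.

**Theorem 1** (Part I, Existence). *Let 2-diversity hold. The model has a representation if, and only if, it satisfies A0–A3, separability and 4-prudence.*

*Separability may be omitted if $X$ contains a triangle. The test on quadruples may be omitted unless the vectors $u^{xy}$ span exactly two dimensions.*

**Theorem 1** (Part II, Uniqueness). *Such a representation is unique up to similarity if, and only if, $|X|\le2$ or $X$ contains a triangle.*

**The main theorem** allows dominance. The predictor now first imagines cases that would overturn each instance of dominance, and then applies the same test.

**Definition.** The predictor is *prudent on $Y$* if some enrichment on $Y$ satisfies A0–A3, 2-diversity, separability and 4-prudence. She is *prudent of order $k$* if she is prudent on every nonempty set of at most $k$ eventualities.

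For finite $Y$, one new type is always enough (appendix B). Under the axioms of [OC], none is needed. Indeed, our results show that under A0–A3 and 2-diversity, prudence of any finite order $k\ge4$ is equivalent to 4-prudence.

**Theorem 2** (representation without diversity).

(a) *For arbitrary $X$ and $T$, the model has a representation if, and only if, the predictor is prudent on $X$.*

(b) *Let $X$ be finite and $T$ arbitrary. A model of height $h$ that satisfies A0–A3 has a representation if, and only if, the predictor is prudent of order $10h$.*

(c) *If, in addition, there is no flat triple, then (b) holds with $2h+28$ in place of $10h$.*

**Theorem 3** (lower bounds). *For each $h\ge2$, there are models satisfying A0–A3 that have no representation and that are, respectively:*

(a) *finite, of height $h$, with two case types and no flat triple, and prudent of order $2h-1$;*

(b) *finite, of height $h$, with three case types, and prudent of order $3h-3$;*

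(c) *countable, of height $2$, with two case types, and prudent of every finite order.*

## 4. Discussion

The main theorem of [OC] states that A0–A3, conditional-2-diversity and 4-prudence hold exactly when there is a representation with no dominated row and no three collinear rows. It adds that the representation is unique up to similarity. This is the case of theorem 1 in which every triple is a triangle.

A lexicographic example in [OC] shows that 2-diversity alone does not give existence. Theorem 1 locates that failure precisely: it can occur only when *every* triple is flat. A single triangle restores both existence and uniqueness.

**The cost of inexperience.** By theorem 2(a), prudence on $Y$ is equivalent to representability of $Y$. The remaining results therefore do not depend on how prudence is phrased. Theorem 2(b) says that every failure of representation in a finite model is visible on at most $10h$ eventualities. Theorem 3 says that no fixed number will do.

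Consequently, no collection of axioms that each inspect the rankings of at most $k$ eventualities can characterise representation, even with two case types. This is an obstruction of the kind studied by Scott and Suppes (1958). It shows that the four-element axioms of [OC] and Perea (2025) cannot be extended to all models with dominance by adding axioms of bounded size.

**What remains open.** Without flat triples, the least sufficient order lies between $2h$ and $2h+28$ for $h\ge2$, so the leading constant is exactly 2. In general it lies between $3h-2$ and $10h$. Collinearity thus raises the leading constant. We have not determined by how much.

## References

Debreu, G. (1954). Representation of a preference ordering by a numerical function. In *Decision Processes*, Wiley, 159–165.

Gilboa, I. and Schmeidler, D. (2003a). Inductive inference: an axiomatic approach. *Econometrica* 71, 1–26.

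Gilboa, I. and Schmeidler, D. (2003b). A derivation of expected utility maximization in the context of a game. *Games and Economic Behavior* 44.

Helly, E. (1923). Über Mengen konvexer Körper mit gemeinschaftlichen Punkten. *Jahresbericht der DMV* 32, 175–176.

Jagau, S. Additive context-dependent preferences. Working paper.

Mirsky, L. (1971). A dual of Dilworth's decomposition theorem. *American Mathematical Monthly* 78, 876–877.

O'Callaghan, P. H. (2019). Second-order inductive inference: an axiomatic approach. arXiv:1904.02934.

Perea, A. A foundation for expected utility in decision problems and games. Working paper, Maastricht University.

Perea, A. (2025). Expected utility as an expression of linear preference intensity. *Theory and Decision*.

Scott, D. and Suppes, P. (1958). Foundational aspects of theories of measurement. *Journal of Symbolic Logic* 23, 113–128.

## Appendix A. The proof of theorem 1

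A0–A3 and separability are clearly necessary for a representation. We assume A0–A3 and 2-diversity.

**Step 1** (triples and quadruples). A triple $\{x,y,z\}$ is representable exactly when some strictly positive combination of $u^{xy},u^{yz},u^{zx}$ vanishes. This is the Jacobi identity of [GS]. The three vectors are then either all parallel or pairwise nonparallel.

Since two nonparallel lines meet at most once, we have:

> **(P)** If $x$ crosses $a$ and $b$, and $u^{ax},u^{bx}$ are not parallel, then $v(a)$ and $v(b)$ leave at most one row $v(x)$ that is correct on both pairs.

In particular, the representation of a triangle, if there is one, is unique up to similarity.

The next lemma concerns only the directions of six nonzero vectors. Its three-dimensional case goes back to [GS].

**Lemma 2.** *Let every triple in $Y=\{w,x,y,z\}$ be representable. If some triple is flat, or if the six vectors span at least three dimensions, then $Y$ is representable.*

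*Proof.* If two triples are flat, five of the vectors are parallel, and hence all six are. Their signs define a tournament with no cyclic triple, and we place the four rows on a line in that order.

Otherwise, label $Y$ so that the three triples containing $w$ are triangles. Represent $\{w,x,y\}$ and $\{w,x,z\}$ with common rows $v(w),v(x)$. Both $v(z)-v(y)$ and $u^{yz}$ lie in
$$
\operatorname{span}(u^{xy},u^{xz})\cap\operatorname{span}(u^{wy},u^{wz}).
$$
This intersection is a line. Indeed, either the first span is a line, or the two spans are distinct planes, since a common plane would contain all six vectors. The two vectors also have the same signs in the basis $u^{wy},u^{wz}$. Hence $v(z)-v(y)$ is a positive multiple of $u^{yz}$. ∎

**Step 2** (a characterisation of the test). Appendix D proves the following.

**Proposition 1.** *A triple passes the test if, and only if, it is representable. The same holds for a quadruple whose triples are representable.*

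Thus 4-prudence holds exactly when all sets of at most four eventualities are representable. In particular, it is necessary for a representation.

**Step 3** (existence and uniqueness). Suppose that all such sets are representable. The case $|X|\le2$ follows from lemma 1, so let $|X|\ge3$.

If every triple is flat, all the vectors $u^{xy}$ are parallel to one vector $u$. Choose $J$ with $\langle u,J\rangle>0$. By separability, some $g:X\to\mathbb R$ represents $\preceq_J$, and $v(x)=g(x)u$ is a representation. Any strictly increasing transform of $g$ also serves, so uniqueness fails.

Otherwise, fix a triangle $B$ and a representation of it. Any $x\notin B$ forms a flat triple with at most one side of $B$, since the sides are pairwise nonparallel. Define $v(x)$ by representing $B\cup\{x\}$ with the given rows on $B$. By (P), this row is forced, which proves uniqueness.

For distinct $x,y\notin B$, some side $\{a,b\}$ forms a triangle with each of them. Take a representation of $\{a,b,x,y\}$ that agrees with $v$ at $a$ and $b$. By (P), it agrees with $v$ at $x$ and $y$. So $v$ is correct on $\{x,y\}$. Separability was not used in this case.

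**Step 4** (when triples suffice). Let all triples be representable, and suppose that the vectors $u^{xy}$ do not span exactly two dimensions. A quadruple $Y$ not covered by lemma 2 has no flat triple, and its vectors span a plane $\Pi$.

Fix $a\in Y$. Since the vectors $u^{ax}$, $x\in X$, span all the others, some $e$ has $u^{ae}\notin\Pi$. Fix correct rows for $a$ and $e$, and place each $x\in Y\setminus\{a\}$ by representing the triangle $\{a,e,x\}$. Each $\{a,e,x,y\}$ is representable by lemma 2. By (P), the rows so placed represent $Y$. ∎

## Appendix B. The proof of theorem 2

**Step 1** (part (a)). If the predictor is prudent on $Y$, theorem 1 represents an enrichment on $Y$. Deleting the new columns represents $Y$.

Conversely, let $v$ represent $Y$, and append the negative of each column. The rows are distinct, so every pair now crosses. By theorem 1, this enrichment has the required properties. If $Y$ is finite, it is enough to append the single column $-\sum_{t\in T_0}v(\cdot,t)$, where $T_0$ is a finite set of types that distinguishes the rows.

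**Step 2** (critical sets). Call a finite set *critical* if it is not representable but all its proper subsets are. Every finite model without a representation contains a critical set. Passing to a subset neither increases the height nor creates flat triples. So it suffices to bound the size of a critical set $X$ of height $h$. We may assume that $|X|\ge6$.

We use Helly's theorem: finitely many convex sets in $\mathbb R^d$ have a common point if every $d+1$ or fewer of them do. We also use (P) and four facts.

**(F1)** *If $x<y<z$ and $v$ is correct on $\{x,y\}$ and $\{y,z\}$, then it is correct on $\{x,z\}$.*

This follows from lemma 1 and transitivity at each $\delta_t$.

**(F2)** *If $x$ crosses distinct $a,b$ with parallel vectors, then $\{a,b,x\}$ is a flat triple.*

In a representation of this triple, $v(b)-v(a)$ is a nonzero multiple of $u^{ax}$.

**(F3)** *Let $a,m,b$ be a flat triple with $m$ in the middle, and let $p$ be comparable with both $a$ and $b$. Then $p$ is comparable with $m$. If $v$ is correct on $\{p,a\}$ and $\{p,b\}$, and $v(m)$ lies in the open segment between $v(a)$ and $v(b)$, then $v$ is correct on $\{p,m\}$.*

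Since $a$ and $b$ cross, we may assume by symmetry that $p<a$ and $p<b$. For any such $v$, the vector $v(m)-v(p)$ is nonnegative, and its support is the union of those of $u^{pa}$ and $u^{pb}$. A representation of $\{p,a,m,b\}$ is one such $v$, so these signs are the right ones.

**(F4)** *The graph of crossing pairs on $X$ is connected.*

An eventuality comparable with both members of a crossing pair lies on the same side of both. So the components are linearly ordered by dominance. If there are several, write $X=X_1\sqcup X_2$, with both parts nonempty and all of $X_1$ dominated by all of $X_2$. Represent the parts separately. For each $t$, shift column $t$ on $X_2$ so that its minimum equals the maximum on $X_1$ if $\preceq_{\delta_t}$ has a tie between the parts, and exceeds it otherwise. By lemma 1, this represents $X$, a contradiction.

**Step 3** (levels and lines). Following Mirsky (1971), let the *level* $A_i$ consist of those $x$ for which the longest chain with top $x$ has $i$ members. The levels $A_1,\dots,A_h$ are antichains. Each member of a level dominates a member of every lower level.

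Call a level *solid* if it contains a triangle. Call it *linear* if it has at least two members and contains no triangle.

The vectors within a linear level $A$ are parallel to some $u$. Let $\ell(A)$ consist of $A$ and all eventualities that cross a member of $A$ with a vector parallel to $u$. By (F2), $\ell(A)$ is an antichain whose vectors are all parallel to $u$. It is totally ordered by any $\preceq_J$ with $\langle u,J\rangle>0$.

The first and last members of $A$ are its *ends*, and its other members are *inner*. All eventualities that are not inner members of linear levels are *outer*. By (F3), an eventuality outside $A$ that crosses an inner member $m$ crosses every member of $A$ on at least one side of $m$. In particular, it crosses an end.

If $\ell(A)$ and $\ell(A')$ shared two members, (F2) would make them equal. Then $A\cup A'$ would be an antichain, which is impossible for distinct levels. Hence:

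> **(L)** For distinct linear levels $A,A'$, either no end of $A'$ lies in $\ell(A)$, or no end of $A$ lies in $\ell(A')$.

An inner member of $A$ is *free* if it crosses nothing outside $\ell(A)$. *A level has at most two free members.* For suppose that $m_1,m_2,m_3$ are free, in this order. Represent $X\setminus\{m_2\}$, and insert $m_2$ in its place on the line that carries the rows of $\ell(A)$. Every $p\notin\ell(A)$ is comparable with $m_1$ and $m_3$. By (F3), we have represented $X$, a contradiction.

For each end of $A$, choose an eventuality outside $\ell(A)$ that crosses as long a run of members of $A$, starting at that end, as possible. Omit it if there is none. Call these at most two eventualities the *markers* of $A$. Every inner member that is not free crosses a marker.

**Step 4** (a skeleton with few parameters). Suppose that $x\in A_i$ crosses $y\in A_k$, and that $i<j\le k$. Then $x$ crosses any $y'\in A_j$ with $y'\le y$. Indeed, $x<y'$ would give $x<y$, and $y'<x$ is excluded by their levels.

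Choose $x_i\in A_i$ so that it crosses into as high a level as possible. By (F4) and the preceding remark, for each $j\ge2$ some $x_i$ with $i<j$ crosses some $y_j\in A_j$. Choose one such pair for each $j$, and call it a *link*. The $h-1$ links join the levels into a tree and use at most two members of each level. One at a time, replace any inner endpoint of a link by an end of its level that crosses the other endpoint.

Let $S$ consist of:

- a triangle and the link endpoints from each solid level;
- the ends, free members and markers of each linear level;
- the member of each singleton level.

Then $S$ contains all links, and $|S|\le6h$.

The *multiplier* of a crossing pair in a representation is the $\lambda>0$ with $v(y)-v(x)=\lambda u^{xy}$. Let $\Lambda(v)$ list the multipliers of the links, of one side of each chosen triangle, and of the pair of ends of each linear level. It has $d$ entries, where $1\le d\le2h-1$. Normalise representations of supersets of $S$ so that these entries sum to one and a fixed outer member of $S$ has row zero.

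**Claim.** *In any such representation, the row of each eventuality that is not free is determined by $\Lambda(v)$.*

*Proof.* In a solid level, one multiplier fixes the triangle up to translation, and (P) fixes the other members relative to it. In a linear level, one multiplier fixes the ends up to translation. The links fix the translations. So all outer rows are determined.

An inner $m\in A$ that is not free crosses a marker $p$ of $A$. By (P), applied to $p$ and an end of $A$, the row $v(p)$ determines $v(m)$. This settles the case of outer $p$.

Suppose instead that $p$ is an inner member of $A'$, and apply (L). If no end of $A'$ lies in $\ell(A)$, then some end of $A'$ crosses $m$ and, together with an end of $A$, determines $v(m)$. In the other case, the symmetric argument determines $v(p)$, and hence $v(m)$. ∎

**Step 5** (part (b)). For $Z\subseteq X$ with $|Z|\le2$, let $P_Z$ be the set of values of $\Lambda$ on normalised representations of $S\cup Z$. These are convex subsets of an affine space of dimension $d-1$.

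Suppose that $|X|>|S|+2d$. The union of $S$ with any $d$ of the sets $Z$ is then a proper subset of $X$, so any $d$ of the sets $P_Z$ meet. By Helly's theorem, some $\Lambda$ belongs to them all. By the claim, it assigns rows to all non-free eventualities, and these rows are correct on every pair of them.

Let $m$ be a free member of $A$, and parametrise the open segment between the rows of the ends of $A$. For each non-free $x$, the positions on this segment at which $m$ would be correct with $x$ form an interval $I_x$. Any two intervals $I_x,I_y$ meet, because $m\in S$ and $\Lambda\in P_{\{x,y\}}$. So they all meet.

Suppose that $A$ has a second free member $m'$, after $m$, with intervals $I'_x$. The same representations show that $\inf I_x<\sup I'_y$ for all non-free $x,y$. We can therefore place $m$ in $\bigcap_xI_x$ and $m'$ in $\bigcap_xI'_x$, in the right order. Do this for every linear level.

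It remains to check free members $m\in A$ and $m'\in A'$ of distinct levels. By (L), we may assume that no end of $A'$ lies in $\ell(A)$. Being free, $m$ is comparable with both ends of $A'$. So (F3) makes $\{m,m'\}$ correct.

We have represented $X$, a contradiction. Hence
$$
|X|\le|S|+2d\le6h+2(2h-1)<10h .
$$

**Step 6** (without flat triples, triangles lie at the ends). Assume from now on that there is no flat triple. By (F2) and (P), the row of an eventuality is determined by the rows of any two that it crosses.

For a triangle $B$, let $R(B)$ consist of $B$ and the eventualities that cross at least two of its members. Let $L(B)$ consist of those dominated by at least two members, and $U(B)$ of those that dominate at least two. These three sets partition $X$. Representations that agree on $B$ agree on their common part of $R(B)$.

*Exactly one of $L(B)$ and $U(B)$ is empty.*

Suppose that both are empty. Fix rows on $B$ and place each $x$ by representing $B\cup\{x\}$. Each $B\cup\{x,y\}$ is representable, so these rows represent $X$.

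Suppose that neither is empty. Represent $L(B)\cup R(B)$ and $R(B)\cup U(B)$ so that they agree on $B$, and hence on $R(B)$. Any $x\in L(B)$ and $y\in U(B)$ satisfy $x<b<y$ for some $b\in B$. By (F1), the combined rows represent $X$. Both conclusions contradict criticality.

**Lemma 3.** *For every triangle $B$, we have $|R(B)|\le14$.*

*Proof.* Reversing all rankings if necessary, assume that $L(B)=\emptyset$. Put $R=R(B)$ and $V=U(B)$. Since $V\neq\emptyset$, the set $R$ has a representation $\rho$.

Anything that dominates a member of $V$ lies in $V$. So each $x\in V$ crosses some set $N(x)\subseteq R$ and dominates the rest of $R$. If $x<y$ in $V$, then $N(y)\subseteq N(x)$. Partition $V$ into $V_0,V_1,V_2$ according as $|N(x)|$ is $0$, $1$ or at least $2$.

We shall choose $R_0$ with $B\subseteq R_0\subseteq R$ and $|R_0|\le9$. Let $P$ be the set of representations of $R_0\cup V$ that agree with $\rho$ on $R_0$. For $r\in R\setminus R_0$, let $P_r\subseteq P$ consist of those that, with the row $\rho(r)$ added, are correct on $\{r,x\}$ for every $x\in V$. These sets are convex. We show that membership in each $P_r$ depends only on a common list of at most four multipliers.

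*The set $V_2$.* If it is nonempty, choose two of its maximal elements, or the only one. For each chosen $y$, put two members of $N(y)$ into $R_0$. Any $x\le y$ in $V$ crosses these two, so its row is constant on $P$. Any remaining member of $V_2$ crosses both chosen maximal elements. Thus all rows of $V_2$ are constant on $P$.

*The set $V_1$.* If it is nonempty, there are two cases.

First suppose that $N(x)=\{r_1\}$ for all $x\in V_1$. Put $r_1$ into $R_0$, and choose a minimal $x_1\in V_1$. By (F1), only the minimal elements of $V_1$ matter for membership in $P_r$. Those other than $x_1$ cross both $r_1$ and $x_1$. So the multiplier of $\{r_1,x_1\}$ determines all their rows.

Otherwise, choose $x_1,x_2\in V_1$ with $N(x_i)=\{r_i\}$ and $r_1\ne r_2$, and put $r_1,r_2$ into $R_0$. Members of $V_1$ with different sets $N(x)$ cross. So $x_2$ crosses $r_2$ and $x_1$, and every other member of $V_1$ crosses two of $r_1,r_2,x_1,x_2$. The multiplier of $\{r_1,x_1\}$ now determines all rows of $V_1$.

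*The set $V_0$.* By (F1), only its minimal elements matter. If $V_0$ is nonempty, (F4) gives $z\in V_0$ that crosses some $y\in V_1\cup V_2$. We may take $z$ minimal. Indeed, for $z'\le z$ in $V_0$, the relation $y<z'$ would give $y<z$, while $z'<y$ would give $N(y)=\emptyset$.

Either $v(y)$ is already determined, or the multiplier of $\{r_1,y\}$ determines it. The multiplier of $\{y,z\}$ then determines $v(z)$. If $V_0$ has a second minimal element $z''$, the multiplier of $\{z,z''\}$ determines its row. All further minimal elements cross $z$ and $z''$.

We have used at most four multipliers, and $|R_0|\le3+4+2$. Suppose that $|R\setminus R_0|\ge6$. For each $r\in R\setminus R_0$, a representation of $X\setminus\{r\}$ that agrees with $\rho$ on $B$ yields a point of every $P_{r'}$ with $r'\ne r$. So any five of these sets meet. Helly's theorem, applied to their images in $\mathbb R^4$, shows that they all meet. A common point, together with $\rho$, represents $X$. This contradiction gives $|R|\le9+5$. ∎

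**Step 7** (part (c)). Choose a triangle $B$ with $L(B)=\emptyset$, if there is one, and a triangle $B'$ with $U(B')=\emptyset$, if there is one. Remove $R(B)$ and $R(B')$ from $X$, and call the remainder $M$.

Suppose that $M$ contains a triangle $B''$. By step 6 and symmetry, assume that $L(B'')=\emptyset$. Then $B$ exists and $B''\subseteq U(B)$. There are at least six dominance pairs from $B$ to $B''$, so some member of $B$ is dominated by two members of $B''$. It belongs to $L(B'')$, a contradiction.

So $M$ has at most two members in each level. By lemma 3, $|X|\le2h+28$. ∎

## Appendix C. The proof of theorem 3

By theorem 2(a), parts (a) and (b) require critical sets of sizes $2h$ and $3h-2$. By lemma 1, a matrix is a representation exactly when it is correct on crossing pairs and each column $t$ represents $\preceq_{\delta_t}$.

**Step 1** (a system of inequalities). Put $n=2h-1$, $\theta=\pi/(n+1)$ and $c=1/(2\cos\theta)$, so that $0<c<1$. Consider
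$$
\lambda_j>c(\lambda_{j-1}+\lambda_{j+1})\quad(j=1,\dots,n),\qquad\lambda_0=\lambda_{n+1}=0. \tag{1}
$$
The positive numbers $s_j=\sin j\theta$ satisfy the corresponding equalities. Multiplying the $j$th inequality by $s_j$ and summing gives $0>0$. So (1) has no solution.

With the same $c$, the analogous system of any length $k<n$ has the positive solution $\lambda_j=\sin(j\pi/(k+1))$.

**Step 2** (part (a)). List the eventualities as $x_0,\dots,x_n$. Rank the pair $x_{j-1},x_j$ by the vector $u_j=(1,-c)$ for odd $j$, and by $u_j=(-c,1)$ for even $j$. At every nonempty database, rank all other pairs strictly in the listed order.

A1–A3 hold by lemma 1. Since $u_j+u_{j+1}$ is strictly positive, each ranking at a nonempty database arises from the listed order by reversing or tying some disjoint adjacent pairs. So A0 holds. There is no three-element antichain. The height is $h$, since $x_0<x_2<\dots<x_{2h-2}$ and the $h$ pairs with odd $j$ are antichains that cover $X$.

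Correctness on the crossing pairs means that $v(x_j)-v(x_{j-1})=\lambda_ju_j$ with $\lambda_j>0$. The first column then represents its ranking exactly when (1) holds for odd $j$. The second does so exactly when (1) holds for even $j$. So there is no representation.

Deleting an eventuality leaves at most two shorter runs. Each is representable by step 1. Adding a large constant to the entries of the upper run represents their union. Thus $X$ is critical.

**Step 3** (part (b)). Use the same construction with
$$
u_j=\begin{cases}(1,\,1,\,-c)&j\text{ odd},\\(-c,\,-c/2,\,1)&j\equiv0\pmod4,\\(-c/2,\,-c,\,1)&j\equiv2\pmod4.\end{cases}
$$
For each odd $j$ with $3\le j\le n-2$, insert an eventuality $m_j$ between $x_{j-1}$ and $x_j$ in the list. Rank all three pairs of this triple by $u_j$. There are now $3h-2$ eventualities. As before, A0–A3 hold and the height is $h$.

Write $v(m_j)=v(x_{j-1})+\mu_ju_j$, with $0<\mu_j<\lambda_j$. The third column requires exactly (1) for even $j$. The first two columns require exactly (1) for $j=1,n$, together with
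$$
c\lambda_{j-1}<\mu_j<\lambda_j-c\lambda_{j+1}
$$
for the other odd $j$. Such a $\mu_j$ exists exactly when (1) holds at $j$. So there is no representation.

Deleting some $x_i$ leaves at most two parts, one strictly dominating the other. Each part lies within a shorter run, so the remainder is representable as in step 2.

Deleting $m_j$ replaces the $j$th inequality by
$$
\lambda_j>c\max\{\lambda_{j-1}+\tfrac12\lambda_{j+1},\ \tfrac12\lambda_{j-1}+\lambda_{j+1}\},
$$
which $s$ satisfies strictly. Let $\psi_j=0$, and let $\psi$ solve the two shorter systems on either side of $j$. For small $\varepsilon>0$, the vector $s+\varepsilon\psi$ satisfies all the required inequalities. Thus $X$ is critical.

**Step 4** (part (c)). Rank $a_1,a_2,\dots$ by the rows $(k,-k^2)$. Add an eventuality $y$ that is strictly above all of them at every nonempty database. Every finite subset is representable.

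The $a_k$ form an antichain that contains a triangle, so theorem 1 determines their rows up to similarity. The first column is therefore unbounded above, and no row is available for $y$. ∎

## Appendix D. The proof of proposition 1

As in [OC], we count the regions of arrangements. Assume A0–A3 and 2-diversity, and fix $Y$ with three or four members.

**Step 1** (extensions as translates). Let $E$ be the set of pairs in $Y$, each with a fixed orientation. Put $\phi(J)=(\langle u^e,J\rangle)_{e\in E}$. Let $C\subseteq\mathbb R^E$ be the convex cone generated by the vectors $\phi(\delta_t)$. Let $C^\circ$ be its relative interior, $W$ its span, and $r=\dim W$. Then $r$ is also the dimension of the span of the vectors $u^e$. No coordinate vanishes identically on $W$, so some database ranks $Y$ totally.

Each open orthant of $\mathbb R^E$ describes a tournament on $Y$. We call the orthant *transitive* or *cyclic* accordingly.

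By lemma 1, the $Y$-extensions satisfying A1–A3 correspond to vectors $\eta\in\mathbb R^E$, with pair $e$ ranked by $(u^e,\eta_e)$. By density and homogeneity, the tournaments in such an extension are the orthants that meet $\Omega=C^\circ+\eta$. The extension is novel whenever $\eta\notin C$, because the values of each $\langle u^e,J\rangle$ are dense in $\mathbb R$.

Let $\tau$ be the largest number of transitive orthants met by a translate $W+\zeta$. No testworthy extension has more than $\tau$ total rankings. A small change in $\zeta$ loses no orthant, so $\tau$ is attained at a generic $\zeta$.

Fix $\zeta$ and a database $J$ that ranks $Y$ totally. Choose $w\in C^\circ$ with the signs of $\phi(J)$, and put
$$
\eta=\varepsilon\zeta-w. \tag{2}
$$
For small $\varepsilon>0$, this extension is testworthy and inverts $\preceq_J$ at $\delta_{\mathfrak f}$. It features every orthant met by $W+\zeta$. Indeed, for any fixed $w'\in W$ and small $\varepsilon$, we have $\varepsilon(\zeta+w')\in\Omega$, and there are finitely many orthants.

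If $\zeta\notin W$, the extension is novel. It is also novel if $W=\mathbb R^E$. In that case $-\eta\in C^\circ$, so $\eta\in C$ would give $C=\mathbb R^E$, contrary to A0. Hence *if $Y$ passes the test, some extension satisfying A0–A3 has $\tau$ total rankings.*

We use the elementary count that $n$ distinct lines cut an open convex planar set into at most
$$
1+n+\sum_p(n_p-1) \tag{3}
$$
regions, with equality for the whole plane. Here $p$ runs over the intersection points in the set, and $n_p$ lines pass through $p$. When $|Y|=4$, let $b$ count the partitions of $Y$ into two pairs with nonparallel vectors.

**Step 2** (representable sets pass). Take $u^{xy}=v(y)-v(x)$. Then $W$ lies in
$$
\Gamma=\{(\xi_y-\xi_x)_{xy\in E}:\xi\in\mathbb R^Y\}.
$$
For $\zeta\in\Gamma$, the extension (2) has a representation and so satisfies A0–A3. As $J$ was arbitrary, it suffices to find $\zeta\in\Gamma$ such that $W+\zeta$ meets $\tau$ orthants.

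If $W=\Gamma$, all $|Y|!$ transitive orthants are met. If $r=1$, a generic translate in $\Gamma$ crosses the coordinate hyperplanes at distinct points. It meets $|E|+1$ orthants, the most that any line can meet.

There remains the case $|Y|=4$ and $r=2$. Let $a$ be the number of triangles in $Y$. For $\zeta\in\Gamma\setminus W$, the coordinates vanish on six distinct lines of $W+\zeta$, and no point lies on all six. There are $a$ triple points and $b$ double points. By (3), there are $7+2a+b$ regions.

For generic $\zeta\in\mathbb R^E$, there are $7+3a+b$ regions. The three coordinates of a triangle in $Y$, oriented cyclically, sum to a nonzero constant on $W+\zeta$. So the bounded area enclosed by their lines is ranked cyclically. In a generic direction, its lowest corner is the lowest point of the closure of some region inside it. Different triangles give different corners, so at least $a$ regions are cyclic. Thus $\tau\le7+2a+b$, as required.

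**Step 3** (triples that pass are representable). If $r=1$, the triple is flat and A0 makes it representable. Let $r\ge2$, and let $\alpha,\beta,\gamma$ be the coordinates for $xy,yz,zx$. The cyclic orthants are those in which all three signs agree.

We first show that $\tau\ge5$. This is clear if $r=3$. If $r=2$, then $W$ has an equation $p\alpha+q\beta+s\gamma=0$, with at most one zero coefficient. The plane $p\alpha+q\beta+s\gamma=1$ misses only those orthants in which every nonzero term is negative.

- If no coefficient is zero, it misses one orthant.
- If, say, $s=0$ and $pq>0$, it misses two, one of which is cyclic.
- The case $s=0$ and $pq<0$ cannot occur. Here $\alpha$ and $\beta$ have the same sign on $W$, so A0 gives $\alpha\gamma\le0$ on $C^\circ$. As $\alpha$ changes sign on $C^\circ$, the coordinate $\gamma$ vanishes wherever $\alpha$ does. This forces $r=1$.

So some extension satisfying A0–A3 has at least five regions in $\Omega$. The zero sets of $\alpha,\beta,\gamma$ in $W+\eta$ are therefore distinct, and two of them, say the first two, meet in $\Omega$. Otherwise there would be at most four regions.

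Near a common zero, $\alpha$ and $\beta$ take all sign patterns. To avoid a cycle, $\gamma$ must vanish at each common zero in $\Omega$. Thus $\gamma=\kappa\alpha+\kappa'\beta$ on $W+\eta$, with $\kappa,\kappa'\ne0$. A positive coefficient would produce a cyclic orthant near the common zero. So both are negative. Taking linear parts gives the Jacobi identity, and the triple is representable.

**Step 4** (quadruples that pass are representable). Suppose that $Y=\{w,x,y,z\}$ is not representable although its triples are. By lemma 2, no triple is flat and $r=2$. Call a triple *closed* for $\zeta$ if its three lines in $W+\zeta$ are concurrent. The vectors $(u^e,\zeta_e)$ of a closed triple satisfy the same positive relation as its vectors $u^e$.

If $\zeta\notin W$, at most three triples are closed. For otherwise lemma 2 would apply to the vectors $(u^e,\zeta_e)$, which span three dimensions, and deleting the last column would represent $Y$.

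Consider an extension $\eta$ satisfying A0–A3. If $\eta\in W$, all six lines are concurrent and there are at most 12 regions. Let $\eta\notin W$. Wherever two lines of a triple meet in $\Omega$, the third passes through that point, or a cycle occurs nearby. No point lies on all six lines. So each intersection in $\Omega$ is either the triple point of a closed triple or a double point of two disjoint pairs. By (3), there are at most $7+2\cdot3+b=13+b$ total rankings.

Now choose $\zeta$ so that the lines $wx,wy,wz$ are not concurrent and the three triples containing $w$ are closed. Then $\zeta\notin W$, and $\{x,y,z\}$ is not closed. Let $g_x,g_y,g_z$ be the coordinates for $wx,wy,wz$. They have no common zero. The coordinate for $xy$ is a strictly positive combination of $g_y$ and $-g_x$, and similarly for $xz$ and $yz$. It follows that the six lines are distinct, with three triple points and $3+b$ double points. By (3), there are $16+b$ regions.

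A closed triple is never ranked cyclically. So every cyclic region lies in the bounded area enclosed by the lines $xy,yz,zx$. No other line enters that area. For example, where $g_x=0$, the relations $z\prec x\prec y$ give $g_z<0<g_y$, and hence $z\prec y$; the opposite orientation is symmetric. Thus only one region is cyclic, and $\tau\ge15+b$.

No extension satisfying A0–A3 attains $\tau$, so $Y$ fails the test. ∎
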